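\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\st}{{*}}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Rotation of inertial frames by matter and by waves:\\
an exact law and the limits of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an exact formula for the rate at which a freely falling gyroscope turns
relative to the distant stars. The rate is a flux through the past light cone, with
one term for matter and one for gravitational waves. Neither symmetry nor weak fields
are assumed. From it we prove that the dragging by a smooth material shell of any
strength is reproduced by vacuum waves, with an error proportional to their
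wavelength. At finite wavelength the equivalence fails. For a weak pulse of arbitrary
profile and polarization we find the net angle of rotation in closed form. A multipole
$l$ of even or odd parity drags $1\mp12(l-2)!/(l+2)!$ times as much as a scalar field
with the same spectrum of angular momentum, so an odd quadrupole is three times as
effective as an even one. The two parities also interfere, and an axisymmetric pulse
with no angular momentum can turn the gyroscope.
\end{abstract}

\section{Introduction}

It has been known since Thirring \cite{Thirring} that a rotating shell of matter
carries round the inertial frames inside it. Brill and Cohen \cite{BC} extended the
result to massive shells, and Lindblom and Brill \cite{LB} to collapsing ones. If a
spherical shell of radius $R$ has a small angular momentum $L_z$, the frames turn at
the rate
\begin{equation}\label{shell}
\omega=\frac{2L_z}{R^3}
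\end{equation}
as timed from infinity. The effect is often read as an instance of Mach's Principle,
and one may ask whether gravitational waves count among its sources on the same terms
as matter.

Bi\v{c}\'ak, Katz and Lynden-Bell showed that rotating cylindrical waves do drag
inertial frames \cite{cyl1,cyl2}. With Ledvinka they then treated a pulse in
asymptotically flat spacetime, and computed the apparent motion of the stars seen
through it \cite{BKLL}. Barker, Ledvinka, Lynden-Bell and Bi\v{c}\'ak \cite{BLLB}
found the angular momentum of that pulse. They recovered \eqref{shell} with $R$ its
approximate radius, and concluded that waves and matter drag alike; see also the
review \cite{review}. This comparison is made at second order in the amplitude, in the
Regge--Wheeler gauge, for a single odd-parity harmonic with one special profile.

Related work deals with other situations. Schmid \cite{Schmid} expressed the dragging
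by matter as an integral over the past light cone for linear perturbations of
Friedmann universes. Korzy\'nski and Kopi\'nski \cite{KK} gave the proper motion of a
single source in terms of the curvature along the line of sight. Seraj and Oblak
\cite{SO} found the net rotation of a gyroscope far from a radiating source, which
includes a term in the helicity of the waves. Ruggiero and Astesiano \cite{RA} found
the relative rotation of neighbouring gyroscopes in a linear plane wave.

Here we make the comparison without the restrictions of \cite{BLLB}. We use an
observable, the rigid rotation which best fits the proper motions of the distant
stars. In section~\ref{s2} we derive the exact law \eqref{law} for it. In
section~\ref{s3} we prove that short waves and matter are equivalent in the full
nonlinear theory, equation \eqref{equiv}. In section~\ref{s4} we find the net rotation
caused by a general weak pulse, equation \eqref{main}, which shows exactly how the
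equivalence fails for longer waves. The appendices contain the integrals and two
independent checks.

The signature is $(-+++)$ and $c=G=1$. Capital indices refer to the sphere. The unit
round metric is $q_{AB}$, its covariant derivative is $\nabla$, and $\oint$ is the
integral with its area element.

\section{Rotating frames and the past light cone}\label{s2}

\subsection{Rotation of the sky}\label{s21}

Let an observer move on a geodesic with proper time $v$, carrying axes fixed by
gyroscopes. Label each past light cone by the $v$ of its vertex. Label each ray by the
direction $\theta^A=(\theta,\vf)$ from which it arrives relative to those axes, and
let $r$ be the area distance along it. We assume that the cones expand all the way to
infinity, without caustics. The metric has the Bondi--Sachs form
\begin{equation}\label{metric}
\dif s^2=-\frac Vr e^{2\beta}\dif v^2+2e^{2\beta}\dif v\,\dif r
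+r^2h_{AB}(\dif\theta^A+U^A\dif v)(\dif\theta^B+U^B\dif v),
\end{equation}
with $\det h=\det q$. This is the metric of \cite{MW} with $u=-v$; for its use on past
cones see also \cite{Barbosa}. Dots and primes denote $\partial_v$ and $\partial_r$.

In Fermi coordinates the metric is flat up to terms quadratic in the distance from the
observer. Hence, as $r\to0$,
\begin{equation}\label{vertex}
h=q+O(r^2),\qquad \beta=O(r^2),\qquad U^A=O(r).
\end{equation}
As $r\to\infty$ we assume that $h$ tends to a smooth metric and that
\begin{equation}\label{fall}
h'=O(r^{-2}),\qquad T_{rr}=O(r^{-3}),\qquad T_{rA}=O(r^{-1}),
\end{equation}
together with their angular derivatives.

A star with four-velocity $w$ has $w_A=r^2h_{AB}(w^B+U^Bw^v)$. Suppose that the ratio
of its transverse four-velocity $w_A/r$ to its redshift factor $w^v$ stays bounded as
its distance grows. Its proper motion is then $\dif\theta^A/\dif v=-U^A+O(1/r)$. The
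distant stars therefore drift with velocity $-U^A_\infty$, whatever their own motions.
A least-squares fit of a rigid rotation to this field gives the angular velocity of
the gyroscopes relative to the stars. Its component along the polar axis, which is
arbitrary, is
\begin{equation}\label{def}
\omega=\frac{3}{8\pi}\oint\eta_AU^A_\infty,\qquad
\eta=\partial_\vf,\quad \eta_A=q_{AB}\eta^B .
\end{equation}
No choice of gauge enters this definition.

\subsection{The exact law}

Write $\langle P,\tilde P\rangle=h^{AC}h^{BD}P_{AB}\tilde P_{CD}$, let $D$ be the
covariant derivative of $h$, and put $J_A=r^4e^{-2\beta}h_{AB}U'^B$. The $rr$ and $rA$
Einstein equations are (equations (28) and (29) of \cite{MW})
\begin{align}
\beta'&=2\pi r\rho,\qquad \rho=T_{rr}+\frac{1}{32\pi}\langle h',h'\rangle,\label{E1}\\
J_A'&=2r^4\left(r^{-2}\partial_A\beta\right)'-r^2D^Bh'_{AB}+16\pi r^2T_{rA}.\label{E2}
\end{align}
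By \eqref{vertex} and \eqref{fall}, $J_A=O(r^4)$ at the vertex and $J_A=O(r^2)$ at
infinity, so $U_\infty$ exists. Define
\begin{equation}\label{K}
K^A=6\int_r^\infty e^{2\beta}h^{AB}\eta_B\,\frac{\dif s}{s^4},\qquad
\kappa=\nabla_AK^A=D_AK^A .
\end{equation}
The two divergences agree because $\det h=\det q$. Since $U$ vanishes at the vertex,
and $K^AJ_A$ vanishes at both ends of each ray,
\begin{equation}
\omega=\frac{3}{8\pi}\int_0^\infty\!\dif r\oint\eta_AU'^A
=-\frac1{16\pi}\int_0^\infty\!\dif r\oint K'^AJ_A
=\frac1{16\pi}\int_0^\infty\!\dif r\oint K^AJ'_A .
\end{equation}

We now insert \eqref{E2} and integrate by parts on each sphere. The second term of
\eqref{E2} gives $(32\pi)^{-1}\int r^2\dif r\oint\langle h',\Lie_Kh\rangle$. The first
gives
\begin{equation}
-\frac1{8\pi}\int_0^\infty\!\dif r\oint(r^2\beta'-2r\beta)\kappa
=-\frac1{8\pi}\int_0^\infty\!\dif r\oint\beta'
\Big(r^2\kappa-2\int_r^\infty s\kappa\,\dif s\Big).
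\end{equation}
There is no boundary term, because $\kappa=O(r^{-1})$ at the vertex and
$\kappa=O(r^{-3})$ at infinity. By \eqref{E1} this expression equals
$\int r^2\dif r\oint\rho N$, where
\begin{equation}\label{N}
N=\frac1{2r}\int_r^\infty s\kappa\,\dif s-\frac{r\kappa}{4}.
\end{equation}
Introduce the vector $X=N\partial_r+K^A\partial_A$ tangent to the cone, and write
$\Lie_Xh=Nh'+\Lie_Kh$. With the index $a$ running over $r$ and $A$, we arrive at
\begin{equation}\label{law}
\boxed{\;\omega=\int_0^\infty r^2\dif r\oint
\Big[T_{ra}X^a+\frac1{32\pi}\langle h',\Lie_Xh\rangle\Big].\;}
\end{equation}

The first term is the flux through the cone of the momentum of matter along $X$. The
second has the form of Isaacson's stress tensor \cite{Isaacson}, but nothing has been
averaged or neglected. The same vector $X$ weights both terms. It is given by the
quadratures \eqref{E1}, \eqref{K} and \eqref{N}, and in flat space it is $2\eta/r^3$.

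\subsection{Comparison with angular momentum}

Define the angular momentum within area distance $r$ by
$L_z(r)=(16\pi)^{-1}\oint J_A\eta^A$. This is the Komar integral when $\partial_\vf$
is a Killing vector. As $\eta$ has no divergence, \eqref{E2} gives
\begin{equation}\label{Lr}
L_z'=r^2\oint\Big[T_{r\vf}+\frac1{32\pi}\langle h',\Lie_\eta h\rangle\Big].
\end{equation}
Adding and subtracting $6\int L_zr^{-4}\dif r$ in \eqref{def} yields a second exact
form of the law,
\begin{equation}\label{law2}
\omega=2\int\frac{\dif L_z}{r^3}
+\frac3{8\pi}\int_0^\infty\!\dif r\oint
\big(q_{AB}-e^{-2\beta}h_{AB}\big)\eta^AU'^B .
\end{equation}

For a thin, slowly rotating spherical shell we have $h=q$, while $\beta$ jumps from
$0$ to a value $\beta_0$ at $r=R$. Then $\omega=2e^{2\beta_0}L_z/R^3$. The exterior
Schwarzschild advanced time has differential $e^{2\beta_0}\dif v$, so this is
\eqref{shell}. For a field produced by weak matter alone, the last term of
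\eqref{law2} is of higher order than the first. For weak waves the two terms are of
the same order, and we shall need both.

\section{Strong material shells and short gravitational waves}\label{s3}

That short waves can imitate matter is the subject of Burnett's conjecture
\cite{Burnett}. From the work on it \cite{LR,Touati,HL} we borrow the idea of
splitting the matter into beams and replacing each beam by an oscillation of the
metric. Uniform convergence of metrics does not by itself control $\omega$, which
depends on their derivatives. The law \eqref{law} supplies that control for data of
any size.

\subsection{Construction of the waves}

On one cone take any smooth $h$ as in section~\ref{s21}, and matter with
\begin{equation}\label{matter}
T_{rr}=\sigma^2,\qquad T_{rA}=\sigma^2p_A .
\end{equation}
Here $\sigma$ and $p_A$ are smooth, and $\sigma$ vanishes outside $0<r_1\le r\le r_2$.
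Since $g_{rr}=g_{rA}=0$, this covers a thick shell of dust or perfect fluid in
arbitrary motion, provided its enthalpy density has a smooth square root. The shell
need not be light, spherical or slowly rotating. Several such streams, for example
counter-rotating ones, are treated in the same way with more beams.

Let $n^1,n^2,n^3$ be the Cartesian coordinates on the unit sphere. Then
$p_A=\sum_ip_i\partial_An^i$ with $p_i=q^{AB}p_A\partial_Bn^i$. Choose a constant
$H>3\max|p_i|$, the maximum being taken over the shell. Form six beams with densities
$\sigma^2(\frac16\pm p_i/2H)$ and phases $r\pm Hn^i$. Split each beam in two by a
partition $\chi_1^2+\chi_2^2=1$, where each smooth $\chi$ is supported in a cap. The
resulting twelve densities $\rho_j$ have smooth square roots, and with their phases
$\vartheta_j$ they satisfy
\begin{equation}\label{beams}
T_{ra}=\sum_j\rho_j\,\partial_a\vartheta_j,\qquad \vartheta_j'=1 .
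\end{equation}

On each cap choose a smooth $h$-orthonormal dyad. Let $B_j$ be the linear map whose
matrix in that dyad is $\sqrt{32\pi\rho_j}\,\mathrm{diag}(1,-1)$. For a small length
$\lambda$ put
\begin{equation}\label{hl}
h_\lambda=h\,e^{S},\qquad
S=\lambda\sum_{j}\frac{B_j}{2j-1}\sin\frac{(2j-1)\vartheta_j}{\lambda}.
\end{equation}
This is a metric with the same determinant as $h$. Let $\rho_\lambda$,
$\beta_\lambda$, $X_\lambda$ and $\omega_\lambda$ be obtained from $h_\lambda$ by
solving \eqref{E1} and \eqref{E2} exactly \emph{in vacuum}.

Smooth vacuum data on two null cones which meet in a sphere can be developed in a
one-sided neighbourhood of any finite part of the cones \cite{Luk}. If $h=q$ near the
vertex, we may take the second cone to be Minkowskian. Every finite part of our cone
then bounds a vacuum spacetime containing a segment of the observer's world line.

\subsection{Equality of the dragging}

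We use three abbreviations. A term `sm' is smooth and independent of $\lambda$. A term
`osc' is a finite sum of expressions $f\exp[i(\gamma r+\Theta(\theta^A))/\lambda]$,
where $\gamma\ne0$ is constant, $f$ and $\Theta$ are smooth, and $f$ is supported in
$[r_1,r_2]$. A remainder $\mathcal R$ is $O(\lambda^2)$ and has first angular
derivatives $O(\lambda)$. Two integrations by parts show that
\begin{equation}\label{parts}
\int\mathrm{osc}\;\dif r=\lambda\,\mathrm{osc}+\mathcal R ,
\end{equation}
whether the integral runs from $0$ to $r$ or from $r$ to $\infty$.

With $Z=h^{-1}h'$ we have
\begin{equation}
h_\lambda^{-1}h_\lambda'=Z+S'+[Z,S]+\tfrac12[S',S]+\mathcal R .
\end{equation}
In $32\pi\rho_\lambda=\tr(h_\lambda^{-1}h'_\lambda)^2$ the terms of orders $1$ and
$\lambda$ contain at most three trigonometric factors. The radial frequencies $2j-1$
are odd, so a product of one or three factors is of type osc. The frequencies are
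distinct, so a product of two factors is also of type osc, apart from a term sm when
both have the same $j$. Since $\frac12\sum_j\tr B_j^2=32\pi T_{rr}$,
\begin{equation}
\rho_\lambda=\rho+\mathrm{osc}+\lambda(\mathrm{sm}+\mathrm{osc})+\mathcal R .
\end{equation}

By \eqref{E1} and \eqref{parts}, $\beta_\lambda-\beta$ has the form
$\lambda(\mathrm{sm}+\mathrm{osc})+\mathcal R$. It vanishes for $r<r_1$ and is
independent of $r$ for $r>r_2$. The difference
$e^{2\beta_\lambda}h_\lambda^{-1}-e^{2\beta}h^{-1}$ has the same form. The integration
in \eqref{K} turns its part $\lambda\,\mathrm{osc}$ into a remainder $\mathcal R$.
Hence
\begin{equation}\label{Kest}
|K_\lambda-K|+|\nabla(K_\lambda-K)|\le\frac{\mathrm{const}\;\lambda}{(1+r)^3},\qquad
|N_\lambda-N|\le\frac{\mathrm{const}\;\lambda}{r(1+r)} .
\end{equation}

The first derivatives of $h_\lambda$ are bounded uniformly in $\lambda$, and
$h_\lambda=h$ outside the shell. By \eqref{Kest} we may therefore replace $X_\lambda$
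by $X$ in the law \eqref{law} for $\omega_\lambda$, with an error $O(\lambda)$. Within
the shell,
\begin{equation}
\langle h_\lambda',\Lie_Xh_\lambda\rangle_{h_\lambda}
=\langle h',\Lie_Xh\rangle
+\tfrac12\sum_j\tr B_j^2\;X^a\partial_a\vartheta_j+\mathrm{osc}+O(\lambda).
\end{equation}
By \eqref{beams} the second term on the right is $32\pi T_{ra}X^a$. By \eqref{parts}
the third integrates to $O(\lambda)$. Thus
\begin{equation}\label{equiv}
\boxed{\;\omega_\lambda(\text{waves})=\omega(\text{matter})+O(\lambda).\;}
\end{equation}
The dragging by any shell \eqref{matter}, with all its nonlinear corrections, is
reproduced as closely as we please by vacuum waves.

\section{General pulse of gravitational waves in asymptotically flat
spacetime}\label{s4}

We now allow any wavelength and expand about flat space in an amplitude $\epsilon$, as
in \cite{BKLL,BLLB}. We assume \eqref{vertex} and \eqref{fall} at each order, and
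integrate over all time after expanding.

\subsection{The first-order field}

Let $\st$ rotate a vector, or the first index of a tensor, through a right angle
($\st e_\theta=e_\vf$). Put
\begin{equation}
(\Y f)_{AB}=\nabla_A\nabla_Bf-\tfrac12q_{AB}\nabla^2f,\qquad
\Lambda=\Lambda_l=l(l+1),\qquad Q_l=\Lambda(\Lambda-2).
\end{equation}
For a harmonic $f$ of degree $l$ one has
$\nabla^B(\Y f)_{AB}=-\frac12(\Lambda-2)\nabla_Af$ and
$\oint|\Y f|^2=\frac12Q_l\oint f^2$. To first order $\beta=0$, $h=q+\epsilon c$ and
$U=\epsilon U_1$, where
\begin{equation}
c=\sum_{l\ge2}\big(\Y a_l^++\st\Y a_l^-\big),\qquad
U_1=\sum_{l\ge2}\big(\nabla u_l^++\st\nabla u_l^-\big).
\end{equation}
The potentials $a_l^\pm$ and $u^\pm_l$ are real harmonics of degree $l$ which depend
on $v$ and $r$. The signs $+$ and $-$ denote even and odd parity.

For either parity, \eqref{E2} and the linearized evolution equation (equation (32) of
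\cite{MW}) read
\begin{equation}\label{lin}
(r^4u')'=\tfrac12(\Lambda-2)r^2a',\qquad
r(r\dot a)'+\tfrac12(r^2a')'=(r^2u)' .
\end{equation}
Define $\psi$ by $r^3u'=\frac12(\Lambda-2)\psi$. The first equation becomes
$r^2a'=(r\psi)'$. Dividing the second by $r$ and differentiating gives
$[r^2(\psi''+2\dot\psi')-\Lambda\psi]'=0$. With regularity at the vertex,
\begin{equation}\label{wave}
\psi''+2\dot\psi'=\frac{\Lambda}{r^2}\psi,\qquad
a=\frac\psi r+\frac2\Lambda(\psi'+2\dot\psi).
\end{equation}
So $\psi/r$ obeys the flat wave equation. For odd parity $\psi$ is a multiple of the
Regge--Wheeler function. The regular solution which tends to $\psi_\infty(v)$ at large
$r$ is
\begin{equation}\label{sol}
\psi=r\int_{-1}^1\dot\psi_\infty(v-r+rs)P_l(s)\,\dif s .
\end{equation}
We allow any finite number of multipoles, with arbitrary smooth profiles such that
$\partial_v^j\psi_\infty=O(|v|^{-3-j})$. This includes the pulses of
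\cite{BKLL,BLLB}.

At large $r$ these equations give
$a=4\dot\psi_\infty/\Lambda-\psi_\infty/r+o(1/r)$ and
$u\to2\ddot\psi_\infty/\Lambda$. Thus $U_1\to\dot\xi$, where
\begin{equation}\label{xi}
\xi=\sum_l\frac2{\Lambda_l}\big(\nabla\dot\psi^+_{l\infty}
+\st\nabla\dot\psi^-_{l\infty}\big).
\end{equation}

To identify the incoming radiation we pass to an asymptotically inertial frame. We
subtract the Lie derivative of the flat metric along the vector
\begin{equation}
\zeta^v=-\sum_l\psi^+_{l\infty},\qquad \zeta^A=\xi^A+\frac1r\nabla^A\zeta^v,\qquad
\zeta^r=-\frac r2\nabla_A\zeta^A .
\end{equation}
This preserves the form \eqref{metric}. It keeps $\beta=0$, because
$\dot\zeta^v=\frac12\nabla_A\xi^A$, and it removes $U_\infty$. It subtracts from $c$
the trace-free part of $2\nabla_{(A}\zeta_{B)}$, which leaves $C/r+o(1/r)$ with
\begin{equation}\label{C}
C=\sum_l\big(\Y e_l+\st\Y b_l\big),\qquad
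e_l=\psi^+_{l\infty},\quad b_l=-\psi^-_{l\infty}.
\end{equation}

The tensor $C$ is the incoming waveform. Omitting the factor $\epsilon^2$ from
quadratic quantities, it brings in the angular momentum
\begin{equation}\label{Ltot}
L_z=-\frac1{32\pi}\int\dif v\oint\dot C^{AB}\Lie_\eta C_{AB}
=\sum_l\int\big(\dif L_l^++\dif L_l^-\big).
\end{equation}
If $e_l=\sum_m\int e_{lm}(k)e^{-ikv}Y_{lm}\,\dif k/2\pi$, the even spectrum is
\begin{equation}\label{spec}
\dif L_l^+=\frac{Q_l}{64\pi^2}\sum_mmk\,|e_{lm}|^2\,\dif k,\qquad k>0 .
\end{equation}
The odd spectrum $\dif L_l^-$ is the same expression with $b_{lm}$.

\subsection{The net angle of rotation}

A distant star moves across the sky according to
$\dif\theta^A/\dif v=-\epsilon\dot\xi^A-\epsilon^2U^A_{2\infty}$. Its first-order
displacement is $-\epsilon\xi$, which returns to zero. Its net displacement is
therefore $\epsilon^2$ times
\begin{equation}
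\int\big(\xi^B\partial_B\dot\xi^A-U^A_{2\infty}\big)\dif v
=\int\big(\tfrac12[\xi,\dot\xi]^A-U^A_{2\infty}\big)\dif v .
\end{equation}
We fit a rigid rotation to this field as in \eqref{def}, and use \eqref{law2} and
\eqref{Lr} for the dipole part of $U_{2\infty}$. The gyroscope has turned relative to
the stars through the angle $\Delta\vf=\Delta_1+\Delta_2+\Delta_3$, where
\begin{align}
\Delta_1&=\frac1{16\pi}\int\dif v\int_0^\infty\frac{\dif r}{r}
\oint c'^{AB}\Lie_\eta c_{AB},\label{D1}\\
\Delta_2&=-\frac3{8\pi}\int\dif v\int_0^\infty\dif r
\oint c_{AB}\,\eta^AU_1'^B,\label{D2}\\
\Delta_3&=-\frac3{16\pi}\int\dif v\oint\eta_A[\xi,\dot\xi]^A .\label{D3}
\end{align}
Only the first-order field appears in these integrals.

They are evaluated in appendices \ref{A} and \ref{B} in terms of
\begin{equation}
W_l^\pm=\int k^2\,\dif L_l^\pm,\qquad
M_{ll'}=\int\dif v\oint\cos\theta\;\dot e_l\,\ddot b_{l'} .
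\end{equation}
The second quantity vanishes unless $l'=l\pm1$. For such a pair put
$\nu=\frac12(\Lambda_l-\Lambda_{l'})$. Thus $\nu=l$ if $l'=l-1$, and $\nu=-(l+1)$ if
$l'=l+1$. We find
\begin{align}
\Delta_1&=\sum_{l,\pm}\Big(\frac4\Lambda+\frac{24}{\Lambda^2}\Big)W_l^\pm,\label{R1}\\
\Delta_2&=\sum_{l,\pm}\Big(\frac{48}{\Lambda^3}-\frac{24}{\Lambda^2}\Big)W_l^\pm
-\sum_{l,l'}\frac{(\nu^2-4)(\nu^2+3)}{4\pi\nu^2}M_{ll'},\label{R2}\\
\Delta_3&=\sum_{l,\pm}\Big(-\frac{48}{\Lambda^3}\mp\frac{48}{\Lambda Q_l}\Big)W_l^\pm
-\sum_{l,l'}\frac{6(2-\nu)}{4\pi\nu^2}M_{ll'} .\label{R3}
\end{align}
Most of the terms cancel in the sum, and the net rotation is
\begin{equation}\label{main}
\boxed{\;\Delta\vf=\sum_{l,\pm}\frac{4}{l(l+1)}
\Big(1\mp\frac{12}{Q_l}\Big)\int k^2\,\dif L_l^\pm
-\frac1{4\pi}\sum_{|l-l'|=1}\Big(\nu^2-1-\frac6\nu\Big)M_{ll'},\;}
\end{equation}
where $Q_l=(l-1)l(l+1)(l+2)$ and the upper sign belongs to even parity.

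\subsection{Comparison with matter}

A material source which moves exactly as the waves do is a massless scalar field
$\sum_l\psi_l/r$, with each $\psi_l$ given by \eqref{sol}. Its gravitational field is
of second order, so only the first term of \eqref{law2} contributes. Appendix~\ref{B}
gives
\begin{equation}\label{scalar}
\Delta\vf(\text{scalar})=\sum_{l\ge1}\frac4{l(l+1)}\int k^2\,\dif L_l .
\end{equation}
This is just what the shell formula suggests. Integrating \eqref{shell} along
$R^2=R_P^2+t^2$ gives $4L_z/R_P^2$, and a partial wave turns back at
$R_P^2=l(l+1)/k^2$.

Gravitational waves depart from \eqref{scalar} in two ways. The first is the factor
$1\mp12/Q_l$. It equals $\frac12$ and $\frac32$ for $l=2$, and $\frac9{10}$ and
$\frac{11}{10}$ for $l=3$. Two quadrupole pulses of opposite parity, with identical
spectra of energy and angular momentum, thus turn the gyroscope through angles in the
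ratio $1:3$. For a single parity the relative difference from matter is exactly
$12/Q_l$, which falls off as $l^{-4}$.

The pulse of \cite{BKLL,BLLB}, of width $A$, has
$\psi_\infty\propto\mathrm{Re}\,[(A+iv)^{-l-1}Y_{lm}]$. For $m\neq0$ its spectrum is
$\dif L\propto k^{2l+1}e^{-2Ak}\dif k$, so the mean of $k^2$ is $(l+1)(2l+3)/2A^2$.
For this profile and either parity,
\begin{equation}\label{pulse}
\Delta\vf=\frac{4L_z}{A^2}\Big(1+\frac3{2l}\Big)\Big(1\mp\frac{12}{Q_l}\Big).
\end{equation}
The shell formula with $R^2=A^2+t^2$, proposed in \cite{BLLB}, gives the first factor
alone. It is correct as $l\to\infty$, but for the odd quadrupole it is too small by a
factor $21/8$. The second factor comes from the spectrum and is shared by the scalar
field. The third belongs to gravitational waves only.

\subsection{Dragging without angular momentum}

The second departure from \eqref{scalar} is the interference term in \eqref{main}.
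Take the axisymmetric waveform
\begin{equation}
e_2=f(v)P_2(\cos\theta),\qquad b_3=A\dot f(v)P_3(\cos\theta),
\end{equation}
with $A>0$ and any non-zero profile $f$. Here $\nu=-3$ and
$\oint\cos\theta\,P_2P_3=12\pi/35$, so
\begin{equation}\label{axi}
\Delta\vf=\frac{6A}7\int\ddot f^{\,2}\,\dif v>0 .
\end{equation}
Yet in an axisymmetric vacuum spacetime \eqref{Lr} shows that $L_z(r)=0$ exactly, at
every radius and at all times. No weighted integral of the Komar angular momentum can
account for this rotation. The same construction works for any two neighbouring
multipoles, so it does not rely on curvature at the position of the gyroscope.

The effect has a simple meaning at large $l$. We have
$\Lie_\eta C=\eta^A\nabla_AC-2\cos\theta\,\st C$, which splits \eqref{Ltot} into an
orbital part and the spin
$(16\pi)^{-1}\int\dif v\oint\cos\theta\;\dot C\cdot\st C$. By \eqref{YY}, the pair
$e_l$, $b_{l'}$ contributes to the spin the amount
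\begin{equation}
\frac{(\nu^2-1)(\nu^2-4)}{16\pi}\int\dif v\oint\cos\theta\;e_l\dot b_{l'} .
\end{equation}
To leading order in $l$, the last term of \eqref{main} is this contribution weighted
by $-4k^2/l^2$. It subtracts spin from the total angular momentum, leaving the orbital
part to do the dragging. In an axisymmetric pulse the two parts are equal and
opposite.

\section{Conclusions}

The rotation of an inertial frame relative to the stars is given exactly by the flux
\eqref{law} through the past light cone. This is a form of Mach's Principle in the
full nonlinear theory, with gravitational waves included among the sources.

The agreement between waves and matter found in \cite{BLLB} is a property of short
waves. In that limit it holds without symmetry, slow rotation or weak fields. When the
wavelength is comparable with the distance of closest approach, angular momentum no
longer determines the dragging. The net angle \eqref{main} then depends on the parity
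of the waves and on the relative phases of neighbouring multipoles.

These results have three limitations. The law \eqref{law} requires a cone free of
caustics. The equivalence \eqref{equiv} concerns the rate on a given cone, and does
not say that the waves follow the matter at other times. The angle \eqref{main} is the
term of second order in the amplitude, and we have not estimated the higher orders.

\appendix
\numberwithin{equation}{section}

\section{}\label{A}

Put $\mu=\cos\theta$. Then $\eta=-\st\nabla\mu$,
$\nabla_A\eta_B=\mu\varepsilon_{AB}$ and $\nabla_A\nabla_B\mu=-\mu q_{AB}$. Let $f$
and $g$ be real harmonics of degrees $l$ and $l'$, and write
\begin{equation}
\mathcal P=\oint f\,\partial_\vf g,\qquad \mathcal M=\oint\mu fg .
\end{equation}
Here $\mathcal P=0$ unless $l'=l$. Also $\mathcal M=0$ unless $l'=l\pm1$, and in that
case $\Lambda_l=\nu(\nu+1)$ and $\Lambda_{l'}=\nu(\nu-1)$. Exchanging $f$ and $g$
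reverses the sign of $\nu$. Integration by parts, with the identity
$2\nabla f\cdot\nabla g=\nabla^2(fg)-f\nabla^2g-g\nabla^2f$, gives
\begin{equation}\label{basic}
\oint\mu\,\st\nabla f\cdot\nabla g=\mathcal P,\quad
\oint\mu\nabla f\cdot\nabla g=(\nu^2-1)\mathcal M,\quad
\oint f\,\nabla\mu\cdot\nabla g=(1-\nu)\mathcal M .
\end{equation}

For $\Delta_2$ we need $\mathcal S(c,w)=\oint c_{AB}\eta^Aw^B$. Because $c$ is
symmetric and trace-free, $\mathcal S(\st c,\st w)=\mathcal S(c,w)$ and
$\mathcal S(c,\st w)=\oint c_{AB}\nabla^A\mu\,w^B$. We also have
\begin{equation}
\eta^A\nabla_A\nabla f=\nabla\partial_\vf f+\mu\,\st\nabla f,\qquad
\nabla^A\mu\,\nabla_A\nabla f=\nabla(\nabla\mu\cdot\nabla f)+\mu\nabla f .
\end{equation}
Including the trace term of $\Y f$ and using \eqref{basic}, we obtain
\begin{align}
\mathcal S(\Y f,\nabla g)&=\big(-\Lambda_l+1+\tfrac12\Lambda_l\big)\mathcal P
=-\tfrac12(\Lambda_l-2)\mathcal P,\label{S1}\\
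\mathcal S(\Y f,\st\nabla g)&=\big[\Lambda_{l'}(1+\nu)+\nu^2-1
+\tfrac12\Lambda_l(1-\nu)\big]\mathcal M
=\tfrac12(\nu^2-1)(\nu+2)\mathcal M,\label{S2}\\
\mathcal S(\st\Y g,\nabla f)&=-\mathcal S(\Y g,\st\nabla f)
=\tfrac12(\nu^2-1)(\nu-2)\mathcal M .\label{S3}
\end{align}
One more integration by parts gives
\begin{equation}\label{YY}
\oint\mu\,\Y f\cdot\Y g=\tfrac12(\Lambda_l-2)(\nu^2-1)\mathcal M
-\mathcal S(\Y f,\st\nabla g)=\tfrac12(\nu^2-1)(\nu^2-4)\mathcal M .
\end{equation}

For $\Delta_3$ we use
$[\xi,w]^A=\nabla_B(\xi^Bw^A-w^B\xi^A)-w^A\nabla\cdot\xi+\xi^A\nabla\cdot w$.
Integrating by parts on the sphere and in $v$,
\begin{equation}
\Delta_3=\frac3{8\pi}\int\mathcal T(\xi,\dot\xi)\,\dif v,\qquad
\mathcal T(\xi,w)=\oint\big[\mu\,\st\xi\cdot w+(\eta\cdot w)\nabla\cdot\xi\big].
\end{equation}
From \eqref{basic},
\begin{align}
\mathcal T(\nabla f,\nabla g)&=(1-\Lambda_l)\mathcal P,&
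\mathcal T(\st\nabla f,\st\nabla g)&=\mathcal P,\label{T1}\\
\mathcal T(\nabla f,\st\nabla g)&=(\nu^2-1)(1-\nu)\mathcal M,&
\mathcal T(\st\nabla g,\nabla f)&=-(\nu^2-1)\mathcal M .\label{T2}
\end{align}

The potentials of $\xi$ are $2\dot e_l/\Lambda_l$ and $-2\dot b_l/\Lambda_l$. By
Parseval's theorem and \eqref{spec},
$\int\dif v\oint\dot e_l\,\partial_\vf\ddot e_l=64\pi W_l^+/Q_l$, and likewise for
$b_l$. The two coefficients in \eqref{T1} can be written as
$-\frac12(\Lambda-2)\mp\frac12\Lambda$. The terms of a single parity therefore give
\begin{equation}
\frac3{8\pi}\,\frac4{\Lambda^2}\,\frac{64\pi}{Q_l}
\Big[-\frac{\Lambda-2}2\mp\frac\Lambda2\Big]W_l^\pm .
\end{equation}
After an integration by parts in $v$, the two mixed terms \eqref{T2} give
\begin{equation}
-\frac3{8\pi}\,\frac4{\Lambda_l\Lambda_{l'}}(\nu^2-1)(2-\nu)M_{ll'} .
\end{equation}
Since $\Lambda_l\Lambda_{l'}=\nu^2(\nu^2-1)$, these are the terms of \eqref{R3}.

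\section{}\label{B}

Let $x=kr$ and $y=y_l=xj_l(x)$, where $j_l$ is the spherical Bessel function. For
$\psi_\infty=e^{-ikv}$, equations \eqref{sol} and \eqref{wave} give
$\psi=e^{-ikv}F$ and $a=ke^{-ikv}\alpha$, where
\begin{equation}
(F,\;\alpha,\;\alpha_x)=2(-i)^{l+1}e^{ix}
\Big(y,\;\;\frac yx+\frac{2(y_x-iy)}\Lambda,\;\;\frac{y_x+iy}{x}+\frac y{x^2}\Big).
\end{equation}
The norms of $\psi$, $a$ and $a'$ in $L^2(\dif v)$ are thus bounded by multiples of
$\min(r^3,1)$, $\min(r^2,1)$ and $\min(r,r^{-1})$ respectively. So \eqref{D1} and
\eqref{D2} converge absolutely, and we may integrate over $v$ first.

The Weber--Schafheitlin integral (equation 10.22.57 of \cite{DLMF}) gives
\begin{equation}\label{WS}
\int_0^\infty\frac{y_l^2}{x^3}\dif x=\frac1{2\Lambda},\quad
\int_0^\infty\frac{y_ny_{n-1}}{x^4}\dif x=\frac1{3n(n^2-1)},\quad
\int_0^\infty\frac{y_l^2}{x^5}\dif x=\frac1{3Q_l}.
\end{equation}
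We shall also use
\begin{equation}\label{ims}
\im(\bar\alpha\alpha_x)=4\Big(1+\frac2\Lambda\Big)\frac{y^2}{x^2}
+\frac{16\,yy_x}{\Lambda x},\quad
\im(\bar\alpha F)=\frac{8y^2}\Lambda,\quad \im(\bar FF_x)=4y^2 .
\end{equation}

The operator $\Lie_\eta$ preserves degree and parity, so $\Delta_1$ has no mixed
terms. Each potential contributes
\begin{equation}
\frac{Q_l}{32\pi}\iint\frac{\dif v\,\dif r}r\oint a'\partial_\vf a
=2W_l^\pm\int_0^\infty\im(\bar\alpha\alpha_x)\frac{\dif x}x
=\frac4\Lambda\Big(1+\frac6\Lambda\Big)W_l^\pm ,
\end{equation}
where we used $\int yy_xx^{-2}\dif x=\int y^2x^{-3}\dif x$. This proves \eqref{R1}.

By \eqref{S1} and $u'=(\Lambda-2)\psi/2r^3$, each potential contributes to $\Delta_2$
\begin{equation}\label{D2a}
\frac{3(\Lambda-2)^2}{32\pi}\iint\frac{\dif v\,\dif r}{r^3}\oint a\,\partial_\vf\psi
=-\frac{6(\Lambda-2)}\Lambda W_l^\pm\int_0^\infty\im(\bar\alpha F)\frac{\dif x}{x^3}
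=-\frac{24(\Lambda-2)}{\Lambda^3}W_l^\pm .
\end{equation}
For a mixed pair we have $\Lambda_l-2=(\nu+2)(\nu-1)$ and
$\Lambda_{l'}-2=(\nu-2)(\nu+1)$. By \eqref{S2} and \eqref{S3} the pair contributes
\begin{equation}\label{D2b}
-\frac{3(\nu^2-1)(\nu^2-4)}{32\pi}\iint\frac{\dif v\,\dif r}{r^3}
\oint\mu\big[(\nu+1)a_l^+\psi_{l'}^-+(\nu-1)a_{l'}^-\psi_l^+\big].
\end{equation}
By \eqref{wave} the square bracket equals
$[2\nu/r+(2/\nu)(\partial_r+2\partial_v)](\psi_l^+\psi_{l'}^-)$. Under the integral it
may be replaced by $(2\nu+6/\nu)\psi_l^+\psi_{l'}^-/r$. Now
$\bar F_lF_{l'}=4i\,\mathrm{sgn}(\nu)\,y_ly_{l'}$ and $\max(l,l')=|\nu|$. Using
\eqref{WS} and $\psi^-_{l'\infty}=-b_{l'}$, we find
\begin{equation}\label{D2c}
\iint\frac{\dif v\,\dif r}{r^4}\oint\mu\,\psi_l^+\psi_{l'}^-
=\frac{4M_{ll'}}{3\nu(\nu^2-1)} .
\end{equation}
Equations \eqref{D2a}--\eqref{D2c} prove \eqref{R2}.

For one multipole of the scalar field,
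$r^2\oint T_{r\vf}=\oint\psi'\partial_\vf\psi$ and
$L_z=-\int\dif v\oint\dot\psi_\infty\partial_\vf\psi_\infty$. Hence
\begin{equation}
\Delta\vf=2\iint\frac{\dif v\,\dif r}{r^3}\oint\psi'\partial_\vf\psi
=2\int k^2\dif L_l\int_0^\infty\im(\bar FF_x)\frac{\dif x}{x^3}
=\frac4\Lambda\int k^2\dif L_l ,
\end{equation}
which is \eqref{scalar}.

\section{}\label{Cc}

We give two checks on the odd-parity coefficient in \eqref{main}. Neither is used in
its derivation.

Before the approximation which leads to \eqref{shell}, the rate found in \cite{BLLB}
from the second-order Ricci tensor is
\begin{equation}\label{their}
\frac{L_z}{2\pi A^3}\frac{2^{3l+6}(l-2)!}{l(l+3)(2l+1)!!}
\Big[(U_l-V_l\tilde t^2)(1+\tilde t^2)I^2_{l+3}+(U_l+V_l\tilde t^2)I^1_{l+3}\Big].
\end{equation}
Here $\tilde t=t/A$ and
\begin{equation}
U_l=2l^5+7l^4+4l^3-7l^2+24l+36,\qquad V_l=3(l^4+2l^3+3l^2+8l+12).
\end{equation}
We take the radial integrals in the form
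\begin{equation}
I^p_n=\int_0^\infty\frac{2\tilde r^{\,2n-2p-1}\,\dif\tilde r}
{[(1+\tilde r^2-\tilde t^2)^2+4\tilde t^2]^{n}},
\end{equation}
which reproduces the values of $I^{1/2}_{l+3}$ and $I^{3/2}_{l+3}$ quoted in
\cite{BLLB}. The rate \eqref{their} refers to spacelike slices, so it differs from
\eqref{def} at each instant. Its integral over time should nevertheless be the net
angle.

Substitute $\tilde t\pm\tilde r=\tan\frac12(\tau\pm\chi)$. The integral of the square
bracket over $\tilde t$ becomes
\begin{align}
&2^{-2l-4}\int_0^\pi\!\dif\chi\,\sin^{2l+1}\!\chi\int_{\chi-\pi}^{\pi-\chi}\!\dif\tau
\big[U_l(\cos\tau+\cos\chi)(1+\cos\tau\cos\chi)-V_l\cos\chi\sin^2\tau\big]\nonumber\\
&\qquad=\frac{\pi(2l+1)!!}{2^{3l+6}(l+1)!}\,\frac{2l+3}{(l+1)(l+2)}
\big[(2l+5)U_l-V_l\big].
\end{align}
The polynomial factorizes as $(2l+5)U_l-V_l=4(l+1)(l+3)(Q_l+12)$. The time integral of
\eqref{their} is therefore $2(2l+3)(1+12/Q_l)L_z/(lA^2)$, in agreement with
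\eqref{pulse} for every $l$.

The second check is suggested by the fact that the angle of a gyroscope is conjugate
to its spin $S_0$. The same coefficient should then appear in the phase shift which
the spin imposes on the waves. Take the Regge--Wheeler equation for a slowly rotating
black hole \cite{Pani}, set the mass to zero and keep $S_0$. The potential gains the
terms $4mkS_0/r^3+72mS_0/(\Lambda kr^5)$. By \eqref{WS}, their Born phase shift
$\delta$ satisfies
\begin{equation}
-2\,\frac{\partial\delta}{\partial S_0}=\frac{4mk^2}{\Lambda}\Big(1+\frac{12}{Q_l}\Big).
\end{equation}
This is the odd-parity term of \eqref{main} for a quantum of frequency $k$ and angular
momentum $m$.

\end{document}
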